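# A short proof that the Fuchsian locus is bounded in the pressure metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blayac, Hamenstädt, Marty and Monti proved that Teichmüller spaces of certain subsurfaces have finite diameter for the pressure metric on the Hitchin component, and that the mapping class groups of these subsurfaces fix points of the metric completion. We give a short proof of a stronger statement: in genus at least 3, the whole mapping class group has a fixed point and the whole Fuchsian locus has finite diameter. We also reprove that Hitchin grafting paths have finite length. The proof rests on a lemma about positive matrices, a geometric series, and a symmetric hyperbolic surface.

## 1. Introduction

Let $S$ be a closed oriented surface of genus $g\ge2$, let $d\ge3$, and let $\mathrm{Hit}(S)$ be the Hitchin component for $\mathrm{PSL}_d(\mathbb R)$. It contains the Teichmüller space $\mathcal T(S)$ as the Fuchsian locus.

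Fix $\beta_1,\dots,\beta_{d-1}\ge0$, not all zero, with $\beta_k=\beta_{d-k}$. Writing $r$ for the spectral radius, put
$$\ell(M)=\sum_{k=1}^{d-1}\beta_k\log r(\Lambda^kM),\qquad \ell_\rho(\gamma)=\ell(\rho(\gamma)).$$
Then $\ell(M^{-1})=\ell(M)$. These lengths include the Hilbert length and the translation lengths of all the "nice" Finsler metrics of [BHMM]. For their functional $\alpha_0(x)=\sum a_ix_i$, take $\beta_k=a_k-a_{k+1}$.

Let $R_T(\rho)$ be the set of nontrivial conjugacy classes $\gamma$ with $\ell_\rho(\gamma)\le T$. Define
$$h(\rho)=\lim_{T\to\infty}\frac{\log\#R_T(\rho)}T,\qquad I(\rho,\rho')=\lim_{T\to\infty}\frac1{\#R_T(\rho)}\sum_{\gamma\in R_T(\rho)}\frac{\ell_{\rho'}(\gamma)}{\ell_\rho(\gamma)},$$
and $J(\rho,\rho')=I(\rho,\rho')\,h(\rho')/h(\rho)$. The *pressure metric* gives a smooth path $(\rho_s)$ the squared speed $\partial_\zeta^2J(\rho_s,\rho_{s+\zeta})|_{\zeta=0}$. Distances refer to the resulting path metric on $\mathrm{Hit}(S)$, and $\overline{\mathrm{Hit}}(S)$ is its completion. The mapping class group $\mathrm{Mod}(S)$ acts on both by isometries.

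### Previous results

The best results I know of are due to Blayac, Hamenstädt, Marty and Monti [BHMM]. Their main theorem concerns $g\ge3$ and an essential connected subsurface $S_0$ of genus at most $g-2$ with connected boundary. It has two parts.

1. Each copy in $\mathcal T(S)$ of the Teichmüller space of $S_0$, with fixed boundary length and fixed metric outside $S_0$, has finite pressure diameter.
2. The subgroup $\mathrm{Mod}(S_0)$ fixes a point of $\overline{\mathrm{Hit}}(S)$.

They also prove that Hitchin grafting paths along one simple closed curve have finite length, and they ask whether the Fuchsian locus has finite diameter. For outer space with the entropy metric, a global fixed point in the completion was found by Aougab, Clay and Rieck [ACR].

### What is new

**Theorem 1.** *If $g\ge3$, then $\mathrm{Mod}(S)$ fixes a point of $\overline{\mathrm{Hit}}(S)$, and $\mathcal T(S)$ has finite diameter in $\mathrm{Hit}(S)$.*

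This contains both parts of their main theorem, with one diameter bound for all subsurfaces, boundary lengths and outside metrics. It also answers their question for $g\ge3$.

**Theorem 2.** *Let $g\ge2$. Let $(\rho_{tz})_{t\in\mathbb R}$ be a Hitchin grafting line through a Fuchsian representation, along any multicurve, such that no component of $z$ is a pure twist. Then the line has finite pressure length.*

Grafting is defined in Section 3.

The proof in [BHMM] uses the geometry of grafted surfaces in the symmetric space from the companion paper [BHM], derivative estimates for loxodromic matrices, estimates on higher rank Patterson–Sullivan measures, convergence of equilibrium currents, and entropy estimates under pinching. None of these is needed here:

- Lemma 3 and Cauchy's inequality give all the length and derivative estimates.
- A geometric series shows that typical geodesics rarely cross the grafting locus (Lemma 6).
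- We work on one hyperbolic surface, whose pieces have equal critical exponents because they cover the same one-holed torus.

I owe to [BHMM] the idea that after deep grafting only the piece of largest entropy matters. The product formula (1) and the inequality (6) also appear there, and both are proved below. I do not reprove their description of limiting currents, or their uniformity of the length of a grafting path in the starting surface. Neither is needed.

### Standard facts

Besides the theorems of Perron–Frobenius, Cauchy and Vitali, we use the following.

**(F1)** The limits defining $h$ and $I$ exist and are real analytic, $h>0$, and $J\ge1$. This is the construction of the pressure metric in [BCLS], applied to the exterior powers of $\rho$.

**(F2)** On $\mathcal T(S)$ the pressure form is a constant multiple of the Weil–Petersson form [Wo]. The quotient $\mathcal T(S)/\mathrm{Mod}(S)$ has finite Weil–Petersson diameter [Ma].

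**(F3)** Let $F$ be a compact connected hyperbolic surface with geodesic boundary, and let $\delta(F)>0$ be the critical exponent of $\pi_1F$ acting on $\mathbb H^2$. A fixed orbit has $O(e^{\delta(F)R})$ points within distance $R$ of a fixed point, and the closed geodesics of $F$ have exponential growth rate $\delta(F)$ [Su, La]. The critical exponent is unchanged by passing to a finite cover, and does not increase on passing to a subgroup.

**(F4)** The Dehn twists about the $3g-1$ Lickorish curves, recalled in Section 6, generate $\mathrm{Mod}(S)$ [Li].

## 2. Products of positive matrices

Write $|A|$ for the largest entry of a nonnegative matrix. The *spread* of a positive matrix is the ratio of its largest entry to its smallest.

**Lemma 3.** *Given $N$ and $K\ge2$, there are $C,\eta>0$ with the following property. Let $M=A_1D_1\cdots A_nD_n$, where the $A_j$ are positive $N\times N$ matrices of spread at most $K$ and the $D_j$ are diagonal with positive diagonal entries.*

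*(a) We have $\bigl|\log r(M)-\sum_j(\log|A_j|+\log|D_j|)\bigr|\le Cn$.*

*(b) Let $Y_j$ be diagonal matrices with entries in $[-1,1]$, and put $M(\zeta)=\prod_jA_jD_je^{\zeta Y_j}$. Then $\phi(\zeta)=\log r(M(\zeta))-\log r(M)$ is convex on $\mathbb R$. It extends holomorphically to the disc $|\zeta|<\eta$, where $|\phi|\le n$.*

The convexity is due to Kingman [Ki]. The extension is an elementary case of the complex cone method of Rugh [Ru].

*Proof.* (a) Let $\mathbf 1=(1,\dots,1)^T$ and $E=\mathbf 1\mathbf 1^T$. Entrywise, $K^{-1}|A_j|E\le A_j\le|A_j|E$. The spectral radius is monotone in the entries, and $r(ED_1\cdots ED_n)=\prod_j\operatorname{tr}D_j$. Since $|D_j|\le\operatorname{tr}D_j\le N|D_j|$, the claim follows.

(b) The function $\operatorname{tr}M(\zeta)^m$ is a positive combination of exponentials in $\zeta$, so it is log-convex. Hence $\log r(M(\zeta))=\lim_m\frac1m\log\operatorname{tr}M(\zeta)^m$ is convex.

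For the extension, we first make the factors stochastic. Let $v_n$ be a positive eigenvector of $M$ and set $v_{j-1}=A_jD_jv_j$, so that $v_0=r(M)v_n$. Put $V_j=\operatorname{diag}(v_j)$ and $P_j=V_{j-1}^{-1}A_jD_jV_j$. Then $P_j\mathbf 1=\mathbf 1$, and
$$P(\zeta):=\prod_jP_je^{\zeta Y_j}=r(M)^{-1}V_n^{-1}M(\zeta)V_n.$$

Let $\varepsilon=1/(2K)$. By the bound on the spread, every row of $P_j$ dominates $2\varepsilon\pi_j$, where $\pi_j$ is the probability vector proportional to $D_jv_j$. So $P_j=2\varepsilon\mathbf 1\pi_j^T+(1-2\varepsilon)P_j'$ with $P_j'$ stochastic. For $x\in\mathbb C^N$ write $\operatorname{osc}x=\max_{p,q}|x_p-x_q|$. It follows that $\operatorname{osc}(P_jx)\le(1-2\varepsilon)\operatorname{osc}x$.

Let $U=\{x\in\mathbb C^N:x_1=1,\ \operatorname{osc}x\le\varepsilon\}$. For $x\in U$ we have $P_jx=\lambda x'$ with $x'_1=1$ and
$$|\lambda-1|\le\varepsilon\le\tfrac14,\qquad \operatorname{osc}x'\le\frac{1-2\varepsilon}{1-\varepsilon}\,\varepsilon<\varepsilon.$$
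Replacing $P_j$ by $P_je^{\zeta Y_j}$ changes each coordinate of $P_jx$ by at most $2(e^{|\zeta|}-1)$. So there is $\eta=\eta(K)>0$ such that, for $|\zeta|<\eta$ and $x\in U$,
$$P_je^{\zeta Y_j}x=\lambda x'\quad\text{with }|\lambda-1|\le\tfrac12\text{ and }x'\in U.$$

Iterate this, starting from $\mathbf 1\in U$. The first coordinate of $P(\zeta)^m\mathbf 1$ is then a product of $mn$ holomorphic functions, each within $\frac12$ of $1$. Taking principal logarithms, it equals $e^{m\phi_m(\zeta)}$ with $\phi_m$ holomorphic and $|\phi_m|\le n$. For real $\zeta$ we have $\phi_m(\zeta)\to\log r(P(\zeta))=\phi(\zeta)$. Vitali's theorem finishes the proof. ∎

## 3. Lengths in a grafted representation

Let $\tau:\mathrm{SL}_2(\mathbb R)\to\mathrm{SL}_d(\mathbb R)$ be the action on homogeneous polynomials of degree $d-1$, written in the monomial basis. Let $\mathfrak a$ be the space of real traceless diagonal $d\times d$ matrices. Put
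$$a_s=\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix},\quad b_t=\begin{pmatrix}\cosh\frac t2&\sinh\frac t2\\ \sinh\frac t2&\cosh\frac t2\end{pmatrix},\quad H=\tfrac12\operatorname{diag}(d-1,d-3,\dots,1-d).$$
Then $\tau(a_s)=e^{sH}$. Rescaling the $\beta_k$ does not change $J$, so we assume that $\ell\circ\tau$ is hyperbolic translation length. The formula $\|x\|=\ell(e^x)$ defines a norm on $\mathfrak a$ with $\|H\|=1$. The involution $x^*=-\operatorname{diag}(x_d,\dots,x_1)$ preserves this norm and fixes $H$.

Fix a hyperbolic structure $X=\Gamma\backslash\mathbb H^2$ on $S$, with length function $\ell_X$. Orient every simple closed geodesic once and for all. A *multicurve* $\mathcal C$ is a nonempty set of disjoint simple closed geodesics. Write $i_{\mathcal C}(\gamma)$ for the number of times the closed geodesic $\gamma$ crosses $\mathcal C$ transversely. Distinct lifts to $\mathbb H^2$ of curves of $\mathcal C$ are at distance at least some $t_0>0$.

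From now on, constants may depend on $d$, the $\beta_k$, $X$ and the multicurves involved. They never depend on $\gamma$ or on the grafting parameter $z$.

### Grafting

Let $z=(z_c)\in\mathfrak a^{\mathcal C}$. For a lift $\tilde c$ of $c\in\mathcal C$, choose $u\in\mathrm{PSL}_2(\mathbb R)$ taking the upward imaginary axis to $\tilde c$. The element $E_{\tilde c}=\tau(u)e^{z_c}\tau(u)^{-1}$ does not depend on this choice. Pick a point $x_0$ off the lifts. If the segment from $x_0$ to $\gamma x_0$ crosses $\tilde c_1,\dots,\tilde c_n$ in this order, set
$$\rho_z(\gamma)=E_{\tilde c_1}^{\pm1}\cdots E_{\tilde c_n}^{\pm1}\,\tau(\gamma),$$
with the sign $+$ for crossings from left to right.

This is the usual bending construction, called *Hitchin grafting* in [BHMM]. Changing $x_0$ conjugates $\rho_z$. The representation $\rho_z$ is Hitchin, since it depends continuously on $z$ and $\rho_0$ is Fuchsian. Components $z_c\in\mathbb RH$ are *pure twists*. The Dehn twist $T_c$ acts as bending by the holonomy of $c$, so it adds $\pm\ell_X(c)H$ to $z_c$. We write
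$$\ell_z=\ell_{\rho_z},\qquad \|z\|=\max_c\|z_c\|,\qquad L(z)=\min_c\operatorname{dist}(z_c,\mathbb RH).$$

### The product formula

If $i_{\mathcal C}(\gamma)=0$, then $\gamma$ preserves a complementary region of the lifts. Taking $x_0$ in it shows that $\ell_z(\gamma)=\ell_X(\gamma)$.

Suppose that $n=i_{\mathcal C}(\gamma)\ge1$. Let $(\tilde c_j)_{j\in\mathbb Z}$ be the successive lifts crossed by the axis of $\gamma$, so that $\tilde c_{j+n}=\gamma\tilde c_j$. Reorient them so that all crossings are from left to right. If $\tilde c_j$ covers $c$, put $z_j=z_c^*$ if its orientation was reversed, and $z_j=z_c$ otherwise.

Let $o_j$ be the common perpendicular from $\tilde c_{j-1}$ to $\tilde c_j$, and let $t_j\ge t_0$ be its length. Let $s_j$ be the signed distance along $\tilde c_j$ from the end of $o_j$ to the start of $o_{j+1}$. Let $u_j\in\mathrm{PSL}_2(\mathbb R)$ take the upward imaginary axis to $\tilde c_j$, and the point $i$ to the start of $o_{j+1}$. Then $u_j=u_{j-1}b_{t_j}a_{s_j}$ and $u_n=\gamma u_0$.

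With $x_0$ on the axis between $\tilde c_0$ and $\tilde c_1$, the definition reads
$$\rho_z(\gamma)=\Bigl(\prod_{j=1}^n\tau(u_j)e^{z_j}\tau(u_j)^{-1}\Bigr)\tau(u_nu_0^{-1}).$$
Here we used that reversing a lift reverses the order of the diagonal entries. Therefore
$$\rho_z(\gamma)\ \text{ is conjugate to }\ \prod_{j=1}^n\tau(b_{t_j})\,e^{s_jH+z_j}.\tag{1}$$

We check that Lemma 3 applies to each exterior power of (1). We have $\tau(b_t)=e^{tZ}$, where $Z$ has positive entries next to the diagonal and zeros elsewhere. On the standard basis of $\Lambda^k\mathbb R^d$, the matrix $Z$ acts by moving one index by $\pm1$. This never reorders the indices, so the induced matrix is nonnegative, and it is irreducible. By Perron–Frobenius, $A(t)=\Lambda^k\tau(b_t)$ is positive for $t>0$, and $A(t)/r(A(t))$ has a positive limit as $t\to\infty$. Thus for $t\ge t_0$ the matrix $A(t)$ has bounded spread, and $\log|A(t)|=\log r(A(t))+O(1)$.

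Applying Lemma 3 and summing with the weights $\beta_k$ gives the following.

**Lemma 4.** *There are $C,\eta>0$ such that the following hold for all $z$ and $\gamma$.*

*(a) If $n=i_{\mathcal C}(\gamma)\ge1$, then $\ell_z(\gamma)\ge\sum_{j=1}^n\bigl(t_j+\|s_jH+z_j\|-C\bigr)$.*

*(b) If $y\in\mathfrak a^{\mathcal C}$ and $\|y\|\le1$, then $\zeta\mapsto\ell_{z+\zeta y}(\gamma)-\ell_z(\gamma)$ is convex on $\mathbb R$. It extends holomorphically to $|\zeta|<\eta$, with modulus at most $C\,i_{\mathcal C}(\gamma)$.* ∎

Since $d\ge3$, we may fix $v\in\mathfrak a$ with $\|v\|=1$ and $v^*=-v$, for instance a multiple of $\operatorname{diag}(d-2,-2,\dots,-2,d-2)$. Note that $v\notin\mathbb RH$. For multicurves $\mathcal C\subset\mathcal D$, let $\rho_{t,s}$ be the grafting with parameter $tv$ on $\mathcal C$ and $sv$ on $\mathcal D\setminus\mathcal C$. Let $\ell_{t,s}$ be its length function.

**Lemma 5.** *We have $\ell_{t,s}\ge\ell_X$. Moreover, there is $B>0$ such that*
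$$\ell_{t,s}\le\ell_{t,s'}+B\,i_{\mathcal C}\qquad\text{for all }t\text{ and all }|s|\le|s'|.$$

See [Gu] for more general convexity and domination results.

*Proof.* The image of $\tau$ preserves a nondegenerate bilinear form with antidiagonal matrix $\Omega$. The automorphism $M\mapsto\Omega^{-1}(M^T)^{-1}\Omega$ fixes that image pointwise, preserves $\ell$, and sends $e^x$ to $e^{x^*}$. Hence $\ell_{t,s}=\ell_{-t,-s}$. An even convex function on $\mathbb R$ is nondecreasing on $[0,\infty)$. So Lemma 4(b) gives $\ell_{t,s}\ge\ell_{0,0}=\ell_X$, and $\ell_{0,s}\le\ell_{0,s'}$ for $|s|\le|s'|$. It remains to show that
$$\ell_{t,s}-\ell_{t,s'}=\ell_{0,s}-\ell_{0,s'}+O(i_{\mathcal C}).\tag{2}$$

If $i_{\mathcal C}(\gamma)=0$, then $\ell_{t,s}(\gamma)$ does not depend on $t$. Otherwise, take an exterior power of the product (1) for $\mathcal D$, and cut it cyclically at the $m=i_{\mathcal C}(\gamma)$ crossings with $\mathcal C$. It becomes
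$$A_1'(s)D_1(t)\cdots A_m'(s)D_m(t),$$
with $D_j(t)$ diagonal. Each $A'_j(s)$ is a product of nonnegative matrices that begins and ends with a matrix of spread at most some fixed $K$. So $A_j'(s)$ has spread at most $K^2$. By Lemma 3(a), $\ell_{t,s}(\gamma)$ is a function of $s$ plus a function of $t$, up to an error $O(m)$. This gives (2). ∎

## 4. Grafting paths have finite length

Let $\delta(\mathcal C)$ be the largest critical exponent of a component of $X$ cut along $\mathcal C$. Closed geodesics that do not cross $\mathcal C$ keep their length under grafting. By (F3),
$$h(\rho_z)\ge\delta(\mathcal C)\qquad\text{for all }z\in\mathfrak a^{\mathcal C}.\tag{3}$$
Define the *crossing rate* of $\rho\in\mathrm{Hit}(S)$ by
$$\nu_{\mathcal C}(\rho)=\limsup_{T\to\infty}\frac1{\#R_T(\rho)}\sum_{\gamma\in R_T(\rho)}\frac{i_{\mathcal C}(\gamma)}{\ell_\rho(\gamma)}.$$

**Lemma 6.** *Let $\delta=\delta(\mathcal C)$ and $B>0$. If $z\in\mathfrak a^{\mathcal C}$ and $L=L(z)$ is large enough in terms of $B$, then every $\rho\in\mathrm{Hit}(S)$ with $h(\rho)\ge\delta$ satisfies*
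$$I(\rho,\rho_z)-B\,\nu_{\mathcal C}(\rho)\ge1-e^{-\delta L/4}.$$

*Proof.* Put $f=\ell_z-B\,i_{\mathcal C}$ and $\alpha=\delta(1+e^{-\delta L/4})\le2\delta$. For large $L$, Lemma 4(a) gives $f\ge0$. We claim that
$$\sum_\gamma e^{-\alpha f(\gamma)}<\infty.\tag{4}$$
The classes with $i_{\mathcal C}(\gamma)=0$ contribute a finite amount, because $\alpha>\delta$.

A class with $n\ge1$ crossings is determined by the projections to $X$ of $o_1,\dots,o_n$ together with the numbers $s_1,\dots,s_n$, since these data describe a loop in the class. The projected arcs determine each $z_j$. They also determine each $s_j$ modulo the length of the corresponding curve of $\mathcal C$. We sum over the arcs and over the $s_j$ separately.

*The arcs.* Each arc $o$ lies in a component $F$ of the cut surface and is orthogonal to $\partial F$ at both ends. Fix $x$ in the universal cover of $F$. If $o$ has length $|o|\le R$, it has a lift that starts within $\operatorname{diam}F$ of $x$ and ends within $\operatorname{diam}F$ of an orbit point at distance at most $R+2\operatorname{diam}F$ from $x$. Only boundedly many boundary lines pass this close to each orbit point. So (F3) shows that there are $O(e^{\delta R})$ oriented arcs of length at most $R$. Hence
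$$\sum_oe^{-\alpha|o|}\le\frac{C\alpha}{\alpha-\delta}\le 2Ce^{\delta L/4}.$$

*The numbers $s_j$.* Let $\bar s$ minimize $s\mapsto\|sH+z_j\|$. The minimum is at least $L$, and the triangle inequality gives $|s-\bar s|\le2\|sH+z_j\|$. So $\|sH+z_j\|\ge L/2+|s-\bar s|/4$. As $s$ runs over any coset of $\ell_X(c)\mathbb Z$ with $c\in\mathcal C$, we get
$$\sum_se^{-\alpha\|sH+z_j\|}\le Ce^{-\delta L/2}.$$

By Lemma 4(a), the classes with $n$ crossings contribute at most $(C_Be^{-\delta L/4})^n$ to (4), with $C_B$ independent of $n$ and $z$. For large $L$ this geometric series converges, which proves (4).

Now let $0<\theta<\delta/\alpha$. By (4), the number of classes with $f(\gamma)\le\theta T$ is $O(e^{\alpha\theta T})$. This is $o(\#R_T(\rho))$, since $\alpha\theta<h(\rho)$. Every other $\gamma\in R_T(\rho)$ has $f(\gamma)/\ell_\rho(\gamma)\ge\theta$. Averaging and using $f\ge0$ gives $I(\rho,\rho_z)-B\nu_{\mathcal C}(\rho)\ge\theta$. Finally, let $\theta$ tend to $\delta/\alpha\ge1-e^{-\delta L/4}$. ∎

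Taking $\rho=\rho_z$ and $B=1$, and using (3), we obtain
$$\nu_{\mathcal C}(\rho_z)\le e^{-\delta(\mathcal C)L(z)/4}\qquad\text{when }L(z)\text{ is large}.\tag{5}$$

**Lemma 7.** *Let $\rho^s=\rho_{z+sy}$, where $z,y\in\mathfrak a^{\mathcal C}$ and $\|y\|\le1$. Suppose that $\nu_{\mathcal C}(\rho^s)\le\nu<\infty$ for $s\in[s_0,s_1]$. For these $s$, the function $w_s(\zeta)=I(\rho^s,\rho^{s+\zeta})$ extends holomorphically to $|\zeta|<\eta$, with $|w_s-1|\le C\nu$. The pressure length $\mathcal L$ of $(\rho^s)_{s_0\le s\le s_1}$ satisfies*
$$\mathcal L^2\le(s_1-s_0)\Bigl(w_{s_0}'(0)-w_{s_1}'(0)+\int_{s_0}^{s_1}w_s''(0)\,ds\Bigr).\tag{6}$$
*In particular, $\mathcal L\le C'\sqrt{\nu\,(s_1-s_0)}$ if $s_1-s_0\le1$.*

*Proof.* Divide the functions in Lemma 4(b) by $\ell_{\rho^s}(\gamma)$, average over $R_T(\rho^s)$, and apply Vitali's theorem as $T\to\infty$. This gives the first claim.

Put $\psi(s)=\log h(\rho^s)$. Then
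$$\log J(\rho^s,\rho^{s+\zeta})=\psi(s+\zeta)-\psi(s)+\log w_s(\zeta).$$
By (F1), $J$ attains its minimum value $1$ at $\zeta=0$. So $\psi'(s)=-w_s'(0)$, and the squared speed of the path is
$$\psi''(s)+w_s''(0)-w_s'(0)^2\le\psi''(s)+w_s''(0).$$
Integration and the Cauchy–Schwarz inequality give (6). The last claim follows from Cauchy's estimates for $w_s'(0)$ and $w_s''(0)$. ∎

Combining (5) with Lemma 7, and noting that $L(z+sy)\ge L(z)-1$ for $s\in[0,1]$, we get the main estimate.

**Corollary 8.** *If $L(z)$ is large and $\|y\|\le1$, the path $(\rho_{z+sy})_{0\le s\le1}$ has length at most $Ce^{-\delta(\mathcal C)L(z)/8}$.* ∎

*Proof of Theorem 2.* We may assume $\|z\|=1$. By hypothesis $L(z)>0$, and $L(tz)=|t|L(z)$. By Corollary 8, the lengths of the pieces $m\le t\le m+1$ decay exponentially in $|m|$. So their sum is finite. ∎

## 5. Limits of grafting rays

By Theorem 2, the grafting of $X$ with parameter $tv$ on every curve of $\mathcal C$ converges as $t\to\infty$. Call its limit $p(\mathcal C)\in\overline{\mathrm{Hit}}(S)$.

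**Proposition 9.**

*(a) For each $c\in\mathcal C$, the Dehn twist $T_c$ fixes $p(\mathcal C)$.*

*(b) If $\mathcal C\subset\mathcal D$ and $\delta(\mathcal C)=\delta(\mathcal D)$, then $p(\mathcal C)=p(\mathcal D)$.*

*Proof.* (a) The twist $T_c$ translates the grafting parameter by a fixed vector. By Corollary 8, it moves the point of the ray at time $t$ by a distance tending to $0$.

(b) In the notation of Lemma 5, $\rho_{t,0}\to p(\mathcal C)$ and $\rho_{t,t}\to p(\mathcal D)$. We show that the length of the path $(\rho_{t,s})_{0\le s\le t}$ tends to $0$ as $t\to\infty$. Fix $\varepsilon\in(0,1)$ and a large $R$, and split the path into three parts.

*The part $s\in[R,t]$.* Here the grafting parameter on $\mathcal D$ has $L\ge s\operatorname{dist}(v,\mathbb RH)$. By Corollary 8 for $\mathcal D$, this part has length at most $Ce^{-\kappa R}$, with $C,\kappa>0$ independent of $t$ and $R$.

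*The part $s\in[0,\varepsilon]$.* Let $t_0$ be the separation constant for $\mathcal D$. Lemma 5 gives $\ell_{t,s}\ge\ell_X\ge t_0\,i_{\mathcal D}$. Hence
$$\nu_{\mathcal C}(\rho_{t,s})\le\nu_{\mathcal D}(\rho_{t,s})\le1/t_0\qquad\text{for all }t,s.\tag{7}$$
By Lemma 7 for $\mathcal D$, this part has length at most $C\sqrt\varepsilon$.

*The part $s\in[\varepsilon,R]$.* Fix $\sigma\in[\varepsilon,R]$. Put $\nu_t=\nu_{\mathcal C}(\rho_{t,\sigma})$ and $W_t(s)=I(\rho_{t,\sigma},\rho_{t,s})$, so that $W_t(\sigma)=1$. Averaging Lemma 5 gives
$$W_t(0)-B\nu_t\le W_t(s)\le1+B\nu_t\qquad(0\le s\le\sigma).$$
By (3) and the hypothesis, $h(\rho_{t,\sigma})\ge\delta(\mathcal D)=\delta(\mathcal C)$. So Lemma 6 for $\mathcal C$, with the constant $B+1$, gives $W_t(0)\ge1+(B+1)\nu_t-o(1)$ as $t\to\infty$. Therefore
$$1+\nu_t-o(1)\le W_t(s)\le1+B\nu_t\qquad(0\le s\le\sigma).$$
Taking $s=\sigma$ shows that $\nu_t\to0$. Hence $W_t\to1$ on $[0,\sigma]$.

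By (7) and Lemma 7 for $\mathcal D$, the functions $W_t$ are holomorphic on $|s-\sigma|<\eta$, with a bound independent of $t$ and $\sigma$. By Vitali's theorem they converge to $1$ locally uniformly on this disc. Thus $W_t'(\sigma)$ and $W_t''(\sigma)$ tend to $0$, and they are bounded uniformly in $t$ and $\sigma$. These are exactly the derivatives that occur in (6). By dominated convergence, the length of this part tends to $0$.

Altogether, the distance from $p(\mathcal C)$ to $p(\mathcal D)$ is at most $C\sqrt\varepsilon+Ce^{-\kappa R}$. Let $\varepsilon\to0$ and $R\to\infty$. ∎

## 6. Proof of Theorem 1

### A pants decomposition

Draw $S$ in $\mathbb R^3$ with its $g$ holes in a row. Cut it by planes perpendicular to the row, one through each hole and one between each two consecutive holes. Keeping one curve from each isotopy class, we get a pants decomposition $\mathcal P$ with pants $P_1,\dots,P_{2g-2}$, numbered from left to right. It determines two kinds of subsurfaces, which we call *blocks*.

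- The planes between the holes cut $S$ into blocks $F_1,\dots,F_g$. The end blocks $F_1$ and $F_g$ are one-holed tori, obtained from $P_1$ and $P_{2g-2}$ by gluing two cuffs. For $1<i<g$, the block $F_i$ is a two-holed torus, made of $P_{2i-2}$ and $P_{2i-1}$ glued along two cuffs.
- For $1\le i<g$, the block $Q_i$ is the four-holed sphere between the planes through holes $i$ and $i+1$. It consists of $P_{2i-1}$ and $P_{2i}$ glued along the curve $F_i\cap F_{i+1}$.

The Lickorish curves are a meridian and a longitude of each handle, which lie in the corresponding $F_i$, and for each $i<g$ a curve passing through holes $i$ and $i+1$, which lies in $Q_i$. By (F4), $\mathrm{Mod}(S)$ is generated by Dehn twists about curves contained in blocks.

### The hyperbolic structure

Let $P$ be the hyperbolic pair of pants with three cuffs of length $1$. Glue two of its cuffs to get a one-holed torus $F$. Let $\widehat F$ be the double cover of $F$ made of two copies of $P$ glued along two cuffs. Let $Q$ be $\widehat F$ cut along one of these two cuffs. With $\delta=\delta(F)$, (F3) gives
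$$\delta(\widehat F)=\delta,\qquad\delta(Q)\le\delta,\qquad\delta(P)\le\delta.$$

Define $X$ by making $F_1$ and $F_g$ copies of $F$, and the other $F_i$ copies of $\widehat F$. Choose the twist along each curve $F_i\cap F_{i+1}$ so that $Q_i$ is a copy of $Q$.

For blocks $G_1,\dots,G_m$ with disjoint interiors, let $\mathcal P[G_1,\dots,G_m]$ be $\mathcal P$ with the curves interior to these blocks removed. This multicurve cuts $X$ into the given blocks and some copies of $P$. So its exponent equals $\delta$ whenever at least one of the blocks is an $F_j$.

### The fixed point

Let $p=p(\mathcal P[F_1,\dots,F_g])$, and let $c$ be a simple closed geodesic in a block $G$. Since $g\ge3$, some $F_j$ has interior disjoint from $G$. Consider the multicurves
$$\mathcal P[F_1,\dots,F_g]\ \subset\ \mathcal P[F_j]\ \supset\ \mathcal P[F_j,G]\ \subset\ \mathcal P[F_j,G]\cup\{c\}.$$
The first three have exponent $\delta$. So does the fourth, because cutting along $c$ does not increase the exponent and leaves $F_j$ intact.

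By Proposition 9(b), all four multicurves have the same limit point $p$. By Proposition 9(a), $T_c$ fixes $p$. These twists generate $\mathrm{Mod}(S)$, so $\mathrm{Mod}(S)$ fixes $p$.

### The diameter

By (F2), there is $D<\infty$ such that every $Y\in\mathcal T(S)$ lies within pressure distance $D$ of $\varphi X$ for some $\varphi\in\mathrm{Mod}(S)$. Since $\varphi p=p$,
$$\operatorname{dist}(Y,p)\le D+\operatorname{dist}(\varphi X,\varphi p)=D+\operatorname{dist}(X,p).$$
Hence $\mathcal T(S)$ has diameter at most $2D+2\operatorname{dist}(X,p)<\infty$. ∎

## References

[ACR] T. Aougab, M. Clay, Y. Rieck, *Thermodynamic metrics on outer space*, arXiv:2009.13314.

[BCLS] M. Bridgeman, R. Canary, F. Labourie, A. Sambarino, *The pressure metric for Anosov representations*, Geom. Funct. Anal. 25 (2015).

[BHM] P.-L. Blayac, U. Hamenstädt, T. Marty, *Hitchin grafting representations I: Geometry*, arXiv:2506.23392.

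[BHMM] P.-L. Blayac, U. Hamenstädt, T. Marty, A. E. Monti, *Hitchin grafting representations II: Dynamics*, arXiv:2407.07748.

[Gu] S. Gupta, *Length-convexity and domination for Hitchin representations*, arXiv:2610.24606.

[Ki] J. F. C. Kingman, *A convexity property of positive matrices*, Quart. J. Math. 12 (1961).

[La] S. Lalley, *Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits*, Acta Math. 163 (1989).

[Li] W. B. R. Lickorish, *A finite set of generators for the homeotopy group of a 2-manifold*, Proc. Cambridge Philos. Soc. 60 (1964).

[Ma] H. Masur, *The extension of the Weil–Petersson metric to the boundary of Teichmüller space*, Duke Math. J. 43 (1976).

[Ru] H. H. Rugh, *Cones and gauges in complex spaces: spectral gaps and complex Perron–Frobenius theory*, Ann. of Math. 171 (2010).

[Su] D. Sullivan, *The density at infinity of a discrete group of hyperbolic motions*, Publ. Math. IHÉS 50 (1979).

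[Wo] S. Wolpert, *Thurston's Riemannian metric for Teichmüller space*, J. Differential Geom. 23 (1986).
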